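# Complexity of Vanishing Partition Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

For a finite set of constraint functions with algebraic complex values, computing the partition function is in polynomial time or #P-hard. When the values are nonnegative, deciding whether the partition function vanishes is in polynomial time or coNP-complete. We show that the second dichotomy collapses once negative values are allowed. Up to polynomial-time Turing equivalence, the vanishing problems of counting CSP are exactly the problems in $\mathsf{C_=P}$. Each of them already occurs for one symmetric matrix with entries in $\{-1,0,1\}$. For such matrices, deciding whether the partition function is positive realizes every problem in $\mathsf{PP}$.

Both statements follow from a representation theorem. Every $\mathsf{GapP}$ function is the restriction of a partition function to an efficiently recognizable family of graphs, and that partition function is strictly positive on all other connected graphs.

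# 1 Introduction

The two central classification theorems on constraint satisfaction concern the same sum. Fix a finite set $\mathcal F$ of functions on a finite domain $D$, with algebraic complex values. An instance $I$ applies functions from $\mathcal F$ to tuples of variables, and its partition function is

$$Z(I)=\sum_{\mathbf x\in D^n}\ \prod_{(f,i_1,\dots,i_r)\in I} f(x_{i_1},\dots,x_{i_r}).$$

Cai and Chen [3], building on Bulatov [1] and Dyer and Richerby [5], proved that computing $Z(I)$ is in polynomial time or #P-hard. Bulatov [2] and Zhuk [19] proved that, for nonnegative functions, deciding whether $Z(I)\ne0$ is in polynomial time or NP-complete.

Cai and Chen open their paper by asking how broad a class of problems can have a dichotomy. A natural candidate takes its weights from the first theorem and its question from the second. Let $\mathsf{ZERO}(\mathcal F)$ be the problem of deciding whether $Z(I)=0$. An instance can now vanish because it is unsatisfiable or because its terms cancel. Three kinds of special case are understood.

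> **Nonnegative weights.** No cancellation occurs, and the problem is the complement of a decision CSP [2, 19]. The case of one symmetric binary function is the theorem of Hell and Nešetřil [12].
>
> **Tractable evaluation.** If $Z$ can be computed in polynomial time, so can its zeros. For one symmetric binary function, the tractable cases were determined by Goldberg, Grohe, Jerrum and Thurley [8] for real weights and by Cai, Chen and Lu [4] for complex weights. The general criterion is decidable, by Liu and Meng [17].
>
> **Particular models.** Goldberg and Jerrum [10] classified the complexity of the sign of the Tutte polynomial at most rational points. Goldberg and Guo [9] studied related questions for complex Ising models. The complexities that appear are polynomial time, NP-completeness and #P-hardness.

One might therefore expect a short list of possible complexities for $\mathsf{ZERO}(\mathcal F)$. We prove that every conceivable complexity occurs. A single symmetric binary function suffices. For a symmetric $d\times d$ matrix $\mathbf A$ and a graph $G=(V,E)$, write

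$$Z_{\mathbf A}(G)=\sum_{\xi:V\to[d]}\ \prod_{uv\in E}A(\xi(u),\xi(v)).$$

Recall that $\mathsf{GapP}$ consists of the differences of two #P functions.

**Theorem 1** (main). *For every $g\in\mathsf{GapP}$ there are a symmetric matrix $\mathbf A$ with entries in $\{-1,0,1\}$ and polynomial-time maps $\mathsf{enc}$ and $\mathsf{dec}$ with the following properties.*

1. *For every string $x$, $\mathsf{enc}(x)$ is a connected simple graph of maximum degree at most $9$, and $\mathsf{dec}(\mathsf{enc}(x))=x$.*
2. *For every connected graph $G$, $\mathsf{dec}(G)$ is a string or the symbol $\bot$, and*
$$Z_{\mathbf A}(G)=g(x)\ \text{ if }\mathsf{dec}(G)=x,\qquad Z_{\mathbf A}(G)>0\ \text{ if }\mathsf{dec}(G)=\bot .$$

*The matrix can be computed from a description of $g$.*

The difficulty lies in the last inequality. Encoding $g$ in some values of a partition function is routine. Here no other input may reveal anything through its sign.

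Write $\mathsf{ZERO}(\mathbf A)$ and $\mathsf{POS}(\mathbf A)$ for the problems of deciding whether $Z_{\mathbf A}(G)=0$ and whether $Z_{\mathbf A}(G)>0$.

**Theorem 2.** *Every problem $\mathsf{ZERO}(\mathcal F)$ belongs to $\mathsf{C_=P}$. Conversely:*

1. *Every problem in $\mathsf{C_=P}$ is polynomial-time Turing equivalent to some $\mathsf{ZERO}(\mathbf A)$.*
2. *Every problem in $\mathsf{PP}$ is polynomial-time Turing equivalent to some $\mathsf{POS}(\mathbf A)$.*

*In both cases $\mathbf A$ is symmetric with entries in $\{-1,0,1\}$. The equivalences also hold when the inputs are restricted to simple graphs of maximum degree at most $9$.*

For example, there are fixed matrices whose vanishing problems are equivalent to graph isomorphism and to factoring. If $\mathsf{FP}\ne\#\mathsf P$, the vanishing problems have infinitely many complexities, and their tractability is undecidable (Section 3.2).

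The result is negative, and its proof is elementary. It marks a limit of the two dichotomies and does not extend either of them.

Several ingredients have precedents. Feder and Vardi [6] showed that slight extensions of their logic for constraint satisfaction capture all of NP, by forcing an input to contain a computation grid. We force a grid with numerical equations instead of logical formulas. Combining equations by a sum of squares, so that a sign records whether they hold, is Putnam's device for Diophantine sets [18]. Rigid graphs are a standard tool for simulating colours [13].

Ioannidis and Ramakrishnan [14] and Hatami and Norine [11] proved undecidability of inequalities between homomorphism counts in which the target graph varies. Here the target is fixed and the source varies. Whistler [20] proved that tractability of exact counting is undecidable for planar inputs. Our inputs are unrestricted, and for them the corresponding criterion is decidable [17].

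**Proof Sketch**

The matrix $\mathbf A$ is block diagonal. Apart from one block equal to $(1)$, all blocks lie over one fixed graph $K$. So $Z_{\mathbf A}(G)-1$ is a sum over the homomorphisms $\varphi:G\to K$, which we call typings. By choosing the blocks and the sign of one type of edge, we can make each typing contribute any integer combination of the solution counts of certain binary constraint systems.

These counts can measure the number of connected components of a subgraph, since equality constraints on two spins have $2^{\kappa}$ solutions on a graph with $\kappa$ components. Equations between such numbers are strong. They say that a set of edges is a perfect matching, that two permutations commute, and eventually that the input is a labelled torus. The sum of squares $\Delta$ of these equations is zero on tori and at least $1$ elsewhere.

On a torus, tilings simulate a computation, and a combination $T$ of three tiling counts equals $g(x)$. We add to $T-1$ a multiple of $\Delta$ large enough to make the contribution of every other typed graph nonnegative. Finally, $K$ is chosen so that a torus has only one typing. Thus no other typing disturbs the value $g(x)$.

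# 2 Preliminaries

## 2.1 Notation and Counting Classes

Graphs are finite and nonempty. Input graphs may have loops and parallel edges. When we count the neighbours of a vertex, we count distinct vertices. The function $Z_{\mathbf A}$ is multiplicative over connected components. We write $\equiv_T$ for polynomial-time Turing equivalence.

We use the standard facts about $\mathsf{GapP}$ from [7]. It contains the integer-valued polynomial-time functions and is closed under subtraction, multiplication and exponential sums. The class $\mathsf{C_=P}$ consists of the sets $\{x:g(x)=0\}$, and $\mathsf{PP}$ of the sets $\{x:g(x)>0\}$, for $g\in\mathsf{GapP}$. In particular $\mathsf{coNP}\subseteq\mathsf{C_=P}$.

Every $g\in\mathsf{GapP}$ can be written as

$$g(x)=\sum_{z\in\{0,1\}^{q(|x|)}}\chi(x,z),\qquad \chi(x,z)\in\{-1,0,1\}, \tag{1}$$

where a one-tape Turing machine computes $\chi(x,z)$ in time $p(|x|)$. Here $p\ge q$ are polynomials with nonnegative integer coefficients. A *description* of $g$ consists of this machine and the two polynomials. We put

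$$\mathsf{pad}(x)=x\,1\,0^{p(|x|)}.$$

## 2.2 The Graph of Types

Let $R$ be the graph on $\{0,1,\dots,20\}$ whose edges are $\{0,20\}$ and all pairs $\{i,j\}$ with $1\le|i-j|\le4$. Let $K$ be $R$ together with six more edges:

$$e_a=\{1,12\},\quad e_b=\{2,13\},\quad e_*=\{3,14\},\quad e_0=\{4,15\},\quad e_1=\{5,16\},\quad e_\triangleright=\{6,17\}.$$

The elements of $\Lambda=\{*,0,1,\triangleright\}$ are called *labels*.

A *typing* of $G$ is a homomorphism $\varphi:G\to K$, and $(G,\varphi)$ is a *typed graph*. The type of a vertex or edge is its image under $\varphi$.

## 2.3 Systems and Counts

A *system* $\mathcal S$ assigns a nonempty finite set $D_t$ to every vertex $t$ of $K$, and a relation $B_{tt'}\subseteq D_t\times D_{t'}$ to every edge $tt'$ of $K$. We write $B_{t't}$ for the converse of $B_{tt'}$.

For a typed graph, let $N_{\mathcal S}(G,\varphi)$ be the number of maps $s$ such that $s(v)\in D_{\varphi(v)}$ for every vertex $v$ and

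$$(s(u),s(v))\in B_{\varphi(u)\varphi(v)}\quad\text{for every edge }uv .$$

We call the functions $N_{\mathcal S}$ *counts*. They take nonnegative integer values and ignore edge multiplicities. When we specify a system, any set not mentioned is a singleton and any relation not mentioned is complete.

For a subgraph $S$ of $K$, consider the vertices and edges of $G$ whose types lie in $S$. Let $\kappa_S$ be the number of components of the graph they form. In particular, $n_t=\kappa_{\{t\}}$ is the number of vertices of type $t$. For an edge $tt'$ of $K$, let $\iota_{t,t'}$ be the number of vertices of type $t$ with no neighbour of type $t'$.

**Lemma 1.** *The constant $1$ is a count, and a product of counts is a count. The functions $2^{\kappa_S}$ and $2^{\iota_{t,t'}}$ are counts.*

*Proof.* The system with singleton sets and complete relations gives $1$. For a product, take the Cartesian products of the sets and of the relations. For $2^{\kappa_S}$, put $\{0,1\}$ on the vertices of $S$ and equality on its edges. For $2^{\iota_{t,t'}}$, put $D_t=\{0,1\}$ and let $B_{tt'}$ allow only the value $0$ at $t$. ∎

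Hence the integer linear combinations of counts form a ring of functions on typed graphs. We denote it by $\mathcal R$.

## 2.4 Frames and Tori

**Definition 1.** A typed graph is *framed* if both of the following hold.

1. For every edge $tt'\in E(R)\cup\{e_a,e_b\}$, each vertex of type $t$ has exactly one neighbour of type $t'$, and vice versa.
2. Each component of the subgraph formed by the edges with types in $E(R)$ has exactly one vertex of each type.

The components in (2) are copies of $R$, up to edge multiplicities. We call them *cells* and write $X$ for the set of cells.

For $u\in X$, let $a(u)$ be the cell containing the type-12 neighbour of the type-1 vertex of $u$. Define $b(u)$ in the same way from the types $2$ and $13$. By (1), $a$ and $b$ are permutations of $X$.

Let $e_\lambda=\{t,t'\}$ with $t<t'$. A cell *carries the label* $\lambda$ if its vertex of type $t$ has a neighbour of type $t'$.

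**Definition 2.** Let $w\in\{0,1\}^m$, with $m\ge0$, and let $h\ge1$. A framed graph is a *torus with word $w$ and height $h$* if every cell carries exactly one label and the cells can be indexed by $\mathbb Z_{m+1}\times\mathbb Z_h$ so that:

1. $a(i,j)=(i+1,j)$ and $b(i,j)=(i,j+1)$;
2. the cell $(0,0)$ carries $\triangleright$, the cell $(i,0)$ carries $w_i$ for $1\le i\le m$, and all other cells carry $*$.

The indexing is forced by the position of $\triangleright$. So we can test in polynomial time whether a typed graph is a torus, and find $w$ and $h$.

## 2.5 Tilings

A *tile set* consists of a nonempty finite set $\Sigma$, relations $H,V\subseteq\Sigma^2$, and subsets $\Sigma_\lambda\subseteq\Sigma$ for $\lambda\in\Lambda$. Unless specified otherwise, $H=V=\Sigma^2$ and $\Sigma_\lambda=\Sigma$.

A *tiling* of a framed graph is a map $s:X\to\Sigma$ such that, for every cell $u$,

$$(s(u),s(a(u)))\in H,\qquad (s(u),s(b(u)))\in V,\qquad s(u)\in\Sigma_\lambda\ \text{ for every label }\lambda\text{ carried by }u.$$

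**Lemma 2.** *For every tile set there is a count whose value on every framed graph is the number of tilings.*

*Proof.* Put $D_t=\Sigma$ for all $t$, and put equality on the edges of $R$. Put $B_{1,12}=H$ and $B_{2,13}=V$. For $e_\lambda=\{t,t'\}$ with $t<t'$, put $B_{tt'}=\Sigma_\lambda\times\Sigma$. The equalities make a solution constant on each cell, and the other constraints are those of a tiling. ∎

# 3 A Representation Theorem for Partition Functions

Theorem 1 rests on three lemmas, proved in Sections 4, 5 and 6.

**Lemma 3** (Rigidity). *If $(G,\varphi)$ is framed, then $\varphi$ is the only typing of $G$. Given $G$, one can decide in polynomial time whether it has a framed typing, and find that typing.*

**Lemma 4** (Recognition of tori). *There is $\Delta\in\mathcal R$ such that $\Delta=0$ on every torus and $\Delta\ge1$ on every other typed graph.*

**Lemma 5** (Computation on tori). *From a description of $g$ one can construct counts $T_+,T_-,T_?$ and a polynomially bounded function $\tau$, computable in time polynomial in its argument, with the following property. Put $T=T_+-T_-+T_?$. On a torus with word $w\in\{0,1\}^m$ and height $h$,*

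$$T=\begin{cases} g(x) & \text{if } w=\mathsf{pad}(x)\text{ and } h>\tau(m),\\ 2^m & \text{otherwise.}\end{cases}$$

## 3.1 Proof of the Main Theorem

Define an element of $\mathcal R$ by

$$\Phi=T-1+\Delta\cdot(T_-+1).$$

On a torus, $\Phi=T-1$. On any other typed graph, $\Delta\ge1$, and therefore

$$\Phi\ \ge\ T+T_-\ =\ T_++T_?\ \ge\ 0. \tag{2}$$

Expand $\Phi$ using Lemma 1, without cancelling terms. This gives finite lists $\mathcal P,\mathcal N$ of systems, with repetitions allowed, such that

$$\Phi=P-N,\qquad P=\sum_{\mathcal S\in\mathcal P}N_{\mathcal S},\qquad N=\sum_{\mathcal S\in\mathcal N}N_{\mathcal S}.$$

**The matrix.** For a system $\mathcal S$, let $H_{\mathcal S}$ be the graph with vertices $(t,\alpha)$, where $\alpha\in D_t$. It has an edge between $(t,\alpha)$ and $(t',\beta)$ when $tt'\in E(K)$ and $(\alpha,\beta)\in B_{tt'}$. A homomorphism to $H_{\mathcal S}$ consists of a typing and a solution of $\mathcal S$ for that typing. Hence

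$$\hom(G,H_{\mathcal S})=\sum_{\varphi:G\to K}N_{\mathcal S}(G,\varphi). \tag{3}$$

Let $\mathbf A$ be block diagonal, with the following blocks:

- one $1\times1$ block $(1)$;
- for each $\mathcal S\in\mathcal P$, the adjacency matrix of $H_{\mathcal S}$;
- for each $\mathcal S\in\mathcal N$, the adjacency matrix of $H_{\mathcal S}$ with the entries over the edge $e_\triangleright$ negated.

This matrix is symmetric, has entries in $\{-1,0,1\}$, and is computable from the description of $g$.

Let $\varepsilon(G,\varphi)$ be the number of edges of type $e_\triangleright$, counted with multiplicity. If $G$ is connected, every assignment of nonzero weight stays inside one block. So

$$Z_{\mathbf A}(G)=1+\sum_{\varphi:G\to K}\Big(P(G,\varphi)+(-1)^{\varepsilon(G,\varphi)}N(G,\varphi)\Big). \tag{4}$$

**Decoding.** Put $\mathsf{dec}(G)=x$ if $G$ has a typing $\varphi$ such that:

- $(G,\varphi)$ is a torus with word $\mathsf{pad}(x)$;
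- its height exceeds $\tau(|\mathsf{pad}(x)|)$;
- $\varepsilon(G,\varphi)$ is odd.

Otherwise put $\mathsf{dec}(G)=\bot$. By Lemma 3, this map is well defined and computable in polynomial time.

We evaluate (4) in three cases.

1. *No typing of $G$ is a torus.* Since $N\ge0$, every summand is at least $P-N=\Phi$, which is nonnegative by (2). So $Z_{\mathbf A}(G)\ge1$. This includes the case in which $G$ has no typing.
2. *Some typing is a torus, and $\varepsilon$ is even.* By Lemma 3 it is the only typing. So $Z_{\mathbf A}(G)=1+P+N\ge1$.
3. *Some typing is a torus, and $\varepsilon$ is odd.* Again it is the only typing, and $Z_{\mathbf A}(G)=1+\Phi=T$. By Lemma 5 this equals $g(x)$ if $\mathsf{dec}(G)=x$, and it is positive if $\mathsf{dec}(G)=\bot$.

In the first two cases $\mathsf{dec}(G)=\bot$. This proves property 2.

**Encoding.** Given $x$, put $w=\mathsf{pad}(x)$, $m=|w|$ and $h=\tau(m)+1$. Take one copy of $R$ for each $(i,j)\in\mathbb Z_{m+1}\times\mathbb Z_h$. Join vertex $1$ of copy $(i,j)$ to vertex $12$ of copy $(i+1,j)$. Join vertex $2$ of copy $(i,j)$ to vertex $13$ of copy $(i,j+1)$. Inside each copy, add the edge $e_\lambda$ for the label $\lambda$ prescribed by Definition 2.

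The resulting graph $\mathsf{enc}(x)$ is simple and connected. Every vertex has at most eight edges joining types at distance at most $4$, and at most one other edge. The graph is a torus with exactly one edge of type $e_\triangleright$, so it decodes to $x$. ∎

## 3.2 Consequences

*Proof of Theorem 2.* We first show that $\mathsf{ZERO}(\mathcal F)\in\mathsf{C_=P}$. Multiply the functions in $\mathcal F$ by a positive integer so that all values are algebraic integers. This does not affect vanishing. Fix an integral basis of the number field they generate.

The coordinates of the weight of an assignment are integers computable in polynomial time. So each coordinate of $Z(I)$ is a $\mathsf{GapP}$ function of $I$. The sum of their squares is in $\mathsf{GapP}$, and it vanishes exactly when $Z(I)$ does.

For (1), let $L=\{x:g(x)=0\}$ and apply Theorem 1. The map $\mathsf{enc}$ reduces $L$ to $\mathsf{ZERO}(\mathbf A)$. Conversely, $Z_{\mathbf A}(G)=0$ if and only if some component of $G$ decodes to a string in $L$.

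For (2), let $L=\{x:g(x)>0\}$ and apply Theorem 1 to $2g-1$, which is never zero. Again $\mathsf{enc}$ gives one reduction. Conversely, $Z_{\mathbf A}(G)>0$ if and only if an even number of components of $G$ decode to strings outside $L$.

The degree restriction is met because the reductions from $L$ use only the graphs $\mathsf{enc}(x)$. ∎

We use Ladner's theorem [16] in the following form. If $L$ is decidable and $L\notin\mathsf P$, then some $L'\notin\mathsf P$ is polynomial-time many-one reducible to $L$, while $L$ is not polynomial-time Turing reducible to $L'$.

**Corollary 1.** *If $\mathsf{FP}\ne\#\mathsf P$, the problems $\mathsf{ZERO}(\mathbf A)$ contain an infinite strictly descending chain under polynomial-time Turing reductions. If $\mathsf P\ne\mathsf{NP}$, there is a matrix for which deciding $Z_{\mathbf A}(G)\ne0$ is in $\mathsf{NP}$ but is neither in $\mathsf P$ nor NP-complete.*

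*Proof.* Suppose $\mathsf{C_=P}=\mathsf P$. Then $\mathsf P=\mathsf{NP}$. For $f\in\#\mathsf P$, the set $\{(x,k):f(x)=k\}$ lies in $\mathsf{C_=P}=\mathsf P$, so finding $k$ is an NP search problem. Hence $\mathsf{FP}=\#\mathsf P$.

The first hypothesis therefore gives a set in $\mathsf{C_=P}\setminus\mathsf P$. The class $\mathsf{C_=P}$ is closed under many-one reductions, so we can apply Ladner's theorem repeatedly and then Theorem 2.

For the second claim, let $L$ be NP-intermediate under Turing reductions, and let $g(x)$ count the witnesses of $x$. Then $Z_{\mathbf A}(G)\ne0$ if and only if every component of $G$ decodes to $\bot$ or to a member of $L$. This problem is in $\mathsf{NP}$ and is Turing equivalent to $L$. ∎

**Corollary 2.** *Unless $\mathsf{FP}=\#\mathsf P$, no algorithm decides, given $\mathbf A$, whether $\mathsf{ZERO}(\mathbf A)\in\mathsf P$.*

*Proof.* Choose $g_0\in\mathsf{GapP}$ whose zero set is not in $\mathsf P$. Given a Turing machine $M$, put $g_M(x)=g_0(x)$ if $M$ halts on the empty tape within $|x|$ steps, and $g_M(x)=1$ otherwise. Compute the matrix $\mathbf A$ for $g_M$.

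If $M$ never halts, then $Z_{\mathbf A}$ is positive on every graph. If $M$ halts, then $g_M$ differs from $g_0$ on finitely many strings, so $\mathsf{ZERO}(\mathbf A)\notin\mathsf P$. ∎

Negative weights can be traded for a comparison of two unweighted counts.

**Corollary 3.** *For every $L\in\mathsf{C_=P}$ there are graphs $H_1,H_2$ such that $L$ is polynomial-time Turing equivalent to deciding, for connected $G$, whether $\hom(G,H_1)=\hom(G,H_2)$. The same holds for $L\in\mathsf{PP}$, with $>$ in place of $=$.*

*Proof.* Let $H_1$ be the disjoint union of a looped vertex and the graphs $H_{\mathcal S}$ for $\mathcal S\in\mathcal P$. Let $H_2$ be the disjoint union of the graphs $H_{\mathcal S}$ for $\mathcal S\in\mathcal N$. For connected $G$, (3) gives

$$\hom(G,H_1)-\hom(G,H_2)=1+\sum_{\varphi:G\to K}\Phi(G,\varphi).$$

The proof of Theorem 1 applies to this difference, with the parity test omitted from $\mathsf{dec}$. The reductions are those of Theorem 2. ∎

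**Remark.** The dichotomy for exact evaluation does not distinguish among these matrices. The term $-1$ of $\Phi$ contributes a block whose entrywise absolute value is the adjacency matrix of $K$. Rows $0$ and $1$ of that block share a nonzero position but are not proportional. By [3, Lemma 3 of the arXiv version], a matrix with two such rows in its absolute value has a #P-hard partition function. So evaluating $Z_{\mathbf A}$ is #P-hard for every $g$, even for $g=1$.

# 4 Rigidity

We prove Lemma 3. Let $\rho$ be the automorphism $i\mapsto20-i$ of $R$.

**Lemma 6.** *The only homomorphisms $R\to K$ are the inclusion and $\rho$.*

*Proof.* Call an edge of $K$ *long* if its endpoints differ by more than $4$. The long edges form a matching, and their endpoints differ by $11$ or $20$. So no long edge lies in a triangle. Consequently the $5$-cliques of $K$ are exactly the intervals

$$I_j=\{j,\dots,j+4\},\qquad 0\le j\le16.$$

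Let $f:R\to K$ be a homomorphism. It maps each $I_i$ bijectively onto some $I_{j_i}$. Consecutive intervals share four vertices, so $|j_{i+1}-j_i|\le1$. The vertices $f(i)$ and $f(i+5)$ complete the four shared images to $I_{j_i}$ and to $I_{j_{i+1}}$, respectively. Hence

$$f(i+5)-f(i)=5\,(j_{i+1}-j_i).$$

It follows that $f(0)\equiv f(20)\pmod 5$. These two vertices are adjacent, and $\{0,20\}$ is the only edge of $K$ whose endpoints are congruent modulo $5$. After replacing $f$ by $f\circ\rho$ if necessary, we have $f(0)=0$ and $f(20)=20$.

Then $j_0=0$ and $j_{16}=16$, which forces $j_i=i$ for all $i$. For $0\le i\le15$, the vertex $f(i)$ is the only element of $I_i\setminus I_{i+1}$, and $f(i+5)$ is the only element of $I_{i+1}\setminus I_i$. So $f$ is the inclusion. ∎

*Proof of Lemma 3.* Let $(G,\varphi)$ be framed and let $\psi$ be any typing of $G$. By Lemma 6, on each cell $\psi$ equals $\varphi$ or $\rho\circ\varphi$.

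Suppose the second alternative holds on some cell. Then $\psi$ sends its vertex of $\varphi$-type $1$ to $19$. That vertex has a neighbour of $\varphi$-type $12$, which $\psi$ sends to $12$ or $8$. But the neighbours of $19$ in $K$ are $15,16,17,18$ and $20$, a contradiction. So $\psi=\varphi$.

For the algorithm, suppose again that $\varphi$ is a framed typing. For every homomorphism $f:R\to G$, the map $\varphi\circ f$ is the inclusion or $\rho$. A vertex of type $1$ has six neighbours, and a vertex of type $19$ has five. So $\varphi\circ f$ is the inclusion exactly when $f(1)$ has six neighbours. Moreover, every cell is the image of such an $f$.

We can therefore list all homomorphisms $f:R\to G$ for which $f(1)$ has six neighbours, and assign type $i$ to $f(i)$. This takes polynomial time because $R$ is fixed. It recovers the framed typing whenever one exists. Finally we check that the assignment is a well-defined framed typing. ∎

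# 5 Recognizing a Torus

We prove Lemma 4. We give a finite list of equations $U_k=U_k'$, with $U_k,U_k'\in\mathcal R$, which hold simultaneously exactly on tori. Then

$$\Delta=\sum_k(U_k-U_k')^2$$

has the required properties, because elements of $\mathcal R$ take integer values.

**Frames.** For every edge $tt'\in E(R)\cup\{e_a,e_b\}$, impose

$$2^{\iota_{t,t'}}=2^{\iota_{t',t}}=1,\qquad 2^{\kappa_{tt'}}=2^{n_t}=2^{n_{t'}}. \tag{5}$$

Here $\kappa_{tt'}$ refers to the subgraph of $K$ consisting of this edge and its endpoints. The first two equations say that every component counted by $\kappa_{tt'}$ contains vertices of both types. The others then say that it contains exactly one vertex of each type. So (5) is equivalent to condition 1 of Definition 1.

Since $R$ is connected, under this condition every component counted by $\kappa_R$ has the same positive number of vertices of each type. Condition 2 is therefore equivalent to

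$$2^{\kappa_R}=2^{n_0}. \tag{6}$$

The remaining equations use the counts of Lemma 2. We need only interpret them on framed graphs, since any other typed graph already violates (5) or (6).

**Labels.** Take $\Sigma=\Lambda$ and $\Sigma_\lambda=\{\lambda\}$. A cell has four possible tiles if it carries no label, one if it carries exactly one label, and none otherwise. We require the number of tilings to be $1$. This says that every cell carries exactly one label.

**Commutation.** Take $\Sigma=\{0,1\}^4$, with

$$H=\{(s,s'):s_1=s_2',\ s_4=s_3'\},\qquad V=\{(s,s'):s_2=s_3',\ s_1=s_4'\}.$$

Let $f:X\to\{0,1\}$ be the third coordinate of a tiling. The second and fourth coordinates must be $f\circ b$ and $f\circ a$. The first must equal both $f\circ b\circ a$ and $f\circ a\circ b$. So tilings correspond to the maps $f$ for which these last two functions agree.

We require the number of tilings to be $2^{n_0}=2^{|X|}$. This says that every $f$ qualifies, which is equivalent to $ab=ba$.

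**The first row.** Let $Y$ be the set of cells whose label is not $*$. Each tile set in the following table has $\Sigma=\{0,1\}$.

| Constraints on tiles | Number of tilings | Required value |
|---|---|---|
| $H$ and $V$ are equality | $2^{\text{number of orbits of }\langle a,b\rangle}$ | $2$ |
| $\Sigma_\lambda=\{0\}$ for $\lambda\ne\triangleright$ | $2^{\text{number of cells labelled }\triangleright}$ | $2$ |
| $H$ is equality, $\Sigma_*=\{0\}$, and $\Sigma_\lambda=\{1\}$ for $\lambda\ne*$ | $1$ if $a(Y)=Y$, otherwise $0$ | $1$ |
| $V$ is equality, and $\Sigma_\lambda=\{0\}$ for $\lambda\ne*$ | $2^{\text{number of cycles of }b\text{ missing }Y}$ | $1$ |

Finally, the tile set whose only constraint is $\Sigma_*=\{0\}$ has $2^{|Y|}$ tilings. The tile set whose only constraint is that $V$ is equality has $2^{c}$ tilings, where $c$ is the number of cycles of $b$. We require these two numbers to be equal.

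Every torus satisfies all of the equations. Conversely, suppose they all hold. Then $Y$ meets every cycle of $b$ and has as many elements as there are cycles. So it meets each cycle exactly once.

Since $a$ commutes with $b$ and $\langle a,b\rangle$ is transitive, $a$ permutes the cycles of $b$ transitively. They therefore have a common length $h$. Since $a(Y)=Y$, the set $Y$ is a single cycle of $a$, say of length $m+1$.

Let $o\in Y$ be the unique cell labelled $\triangleright$. The map $(i,j)\mapsto a^ib^j(o)$ is a bijection $\mathbb Z_{m+1}\times\mathbb Z_h\to X$ that sends the row $j=0$ onto $Y$. The cells of $Y$ other than $o$ carry $0$ or $1$. Hence the typed graph is a torus. ∎

# 6 Computing on a Torus

We prove Lemma 5 by the usual tableau construction. One point needs care. The input chooses the height of the torus, so we must know in polynomial time whether all computations have finished by the last row. A clock provides this.

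For $w,y\in\{0,1\}^m$, define

$$\chi'(w,y)=\begin{cases}\chi(x,z) & \text{if } w=\mathsf{pad}(x)\text{ and } y=z\,0^{m-q(|x|)}\text{ with }|z|=q(|x|),\\ 0 & \text{if } w=\mathsf{pad}(x)\text{ and } y\text{ is not of this form},\\ 1 & \text{if } w\text{ is not a padded string.}\end{cases}$$

By (1),

$$\sum_{y\in\{0,1\}^m}\chi'(w,y)=\begin{cases}g(x)&\text{if }w=\mathsf{pad}(x),\\ 2^m&\text{if $w$ is not a padded string.}\end{cases} \tag{7}$$

**Lemma 7.** *One can construct the following objects:*

- *a finite set $Q$ with distinct elements $q_\triangleright$ and $q_{ij}$, for $i,j\in\{0,1\}$;*
- *maps $\delta:Q^3\to Q$ and $\mathsf{out}:Q\to\{-1,0,1,?\}$;*
- *a polynomially bounded function $\tau$, computable in time polynomial in its argument.*

*They have the following property. For $w,y\in\{0,1\}^m$, define $C_t:\mathbb Z_{m+1}\to Q$ by*

$$C_0=(q_\triangleright,q_{w_1y_1},\dots,q_{w_my_m}),\qquad C_{t+1}(i)=\delta\big(C_t(i-1),C_t(i),C_t(i+1)\big).$$

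*Then $\mathsf{out}(C_t(0))=\,?$ for $t<\tau(m)$, and $\mathsf{out}(C_t(0))=\chi'(w,y)$ for $t\ge\tau(m)$.*

*Proof.* The function $\chi'$ is computable in polynomial time and linear space. Indeed, the padding can be checked with counters, and it bounds the running time of the machine for $\chi$. With a large enough alphabet, a one-tape machine $M_1$ therefore computes $\chi'$ on a circular tape of $m+1$ squares, where square $0$ holds an end marker. It starts at square $0$ and halts there, with the answer in its state, within $c(m+1)^k$ steps for some constants $c$ and $k$.

Let $M_2$ be a machine on the same circular tape that ignores $w$ and $y$. It runs $k$ nested loops, each moving a mark once around the tape, and waits $c$ steps in the innermost loop. It then halts at square $0$. Its running time $\tau(m)$ is at least $c(m+1)^k$ and is polynomially bounded. We can compute $\tau(m)$ by simulation.

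Run the two machines on separate tracks. A state in $Q$ records, for each track, the tape symbol and the state of the head if the head is present. One step of both machines is a local rule $\delta$, under which a halted head stays in place.

Define $\mathsf{out}$ to be $?$ on states that do not contain the halted head of $M_2$. On the other states, let it be the answer recorded by $M_1$, or $0$ if none is recorded. When $M_2$ halts, $M_1$ has already halted at square $0$. This gives the claim. ∎

*Proof of Lemma 5.* For $\sigma\in\{1,-1,?\}$, define a tile set on $\Sigma=\Lambda\times Q^3$. A tile $(\lambda,l,c,r)$ records the label of a cell and the states of its left neighbour, itself and its right neighbour.

- The set $\Sigma_\lambda$ consists of tiles with first coordinate $\lambda$. If $\lambda=\triangleright$, we also require $c=q_\triangleright$. If $\lambda=i\in\{0,1\}$, we also require $c\in\{q_{i0},q_{i1}\}$.
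- The pair $\big((\lambda,l,c,r),(\lambda',l',c',r')\big)$ lies in $H$ when $l'=c$ and $r=c'$.
- Such a pair lies in $V$ when two conditions hold. If $\lambda'=*$, then $c'=\delta(l,c,r)$. If $\lambda'=\triangleright$, then $\mathsf{out}(c)=\sigma$.

Consider a tiling of a torus with word $w$ and height $h$. By the conditions on $H$ and on labels, it is determined by its $c$-coordinates. Row $0$ is the configuration $C_0$ for a unique $y\in\{0,1\}^m$. The relation $V$ forces row $j$ to be $C_j$ for $1\le j<h$. Between row $h-1$ and row $0$, the only condition is $\mathsf{out}(C_{h-1}(0))=\sigma$. So the number of tilings is

$$\big|\{y\in\{0,1\}^m:\mathsf{out}(C_{h-1}(0))=\sigma\}\big|.$$

Let $T_+,T_-,T_?$ be the counts that Lemma 2 gives for $\sigma=1,-1,?$.

If $h\le\tau(m)$, then $T_+=T_-=0$ and $T_?=2^m$. If $h>\tau(m)$, then $T_?=0$ and $T_+-T_-=\sum_y\chi'(w,y)$. The lemma follows from (7). ∎

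# 7 Conclusions

The vanishing problem for weighted constraints contains decision CSP and concerns exactly the sums classified by Cai and Chen. We showed that it inherits neither dichotomy: its complexities are all those of $\mathsf{C_=P}$, and tractability is undecidable unless $\mathsf{FP}=\#\mathsf P$.

Our matrices are large and have several blocks. We do not know whether the same behaviour occurs for connected matrices, or for languages on the Boolean domain.

The construction uses the order of the integers twice. It needs powers of $2$ to determine their exponents, and a sum of squares to vanish only when its terms do. Both fail in finite fields. The argument therefore does not settle the classification of counting CSP modulo an odd prime on arbitrary finite domains [15].
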